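# Exact Crossover in the Ordered Phase of the XY and Heisenberg Models with Long-Range Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Continuous spins coupled by $r^{-\sigma}$ order at low temperature in $D=1,2$ dimensions when $D<\sigma<2D$. Simulations have divided this phase into an enhanced (EnLRO) and a reduced (ReLRO) regime, in which the magnetization respectively grows and decreases with the system size. Here we derive the leading finite-size correction to the magnetization, with its amplitude, for the XY and Heisenberg models. The derivation is rigorous and holds at every temperature in the ordered phase. For shortest-distance couplings, the correction changes sign at a single exponent $\sigma_c$, the zero of an explicit series. This exponent depends neither on the temperature nor on the number of spin components. We prove $1.62<\sigma_c<1.63$ in one dimension, which corrects the numerical estimate $1.575$, and $3.10<\sigma_c<3.25$ in two dimensions. If the coupling is summed over periodic images, the bulk system is unchanged but the EnLRO regime disappears.

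## I. Introduction

The XY and Heisenberg models are the standard examples of continuous symmetry breaking. In one and two dimensions, the Mermin-Wagner-Hohenberg theorem rules out their magnetization when the coupling has short range. A coupling $r^{-\sigma}$ with $D<\sigma<2D$ restores order at low temperature [1,2]. Such order has been observed in Rydberg arrays [3], which are small enough for the dependence on the linear size $L$ to matter.

Ding, Su, Tang and Yu [4] studied this dependence by Monte Carlo simulation. They found that the magnetization increases with $L$ at small $\sigma$ (EnLRO) and decreases at large $\sigma$ (ReLRO). At $T=0.01$ they located the crossover at $\sigma\approx1.575$ in one dimension and $\sigma\approx3.2$ in two, with nearly equal values for the two models. For the XY model the boundary moved to larger $\sigma$ on heating. They conjectured that the crossover is generic for continuous spins, and asked whether it hides a phase transition.

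Earlier studies contain parts of an explanation. Effective spin-wave theory gives the finite-size corrections of short-range magnets [5,6]. For long-range coupling, Gaussian theory and simulations indicate a Goldstone correction of order $L^{-(2D-\sigma)}$ [7,8]. In Ising simulations, truncating the coupling at the shortest distance produces large size effects for $\sigma\le3D/2$ [9]. The same threshold appears in the rigorous low-temperature analysis of a hierarchical vector model [10]. To our knowledge, however, the crossover has not been located analytically, and the size corrections of the lattice models have not been proved.

In this work we obtain these corrections throughout the ordered phase. We switch on the coupling scale by scale, using a Hamilton-Jacobi equation of the type introduced in Refs. [11,12], and control its fluctuation term with the Lee-Yang theorem. No expansion in the temperature is made.

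Section II defines the models and Sec. III states the results. Section IV discusses the mechanism and the simulations, and Sec. V concludes. The proofs are in Appendices A–D.

## II. The Models and the Measurements

Unit vectors $\mathbf S_x\in\mathbb R^n$ occupy a periodic chain or square lattice with $N=L^D$ sites. The XY model has $n=2$ and the Heisenberg model has $n=3$. The Hamiltonian is

$$H=-\frac12\sum_{x\ne y}J_L(x-y)\,\mathbf S_x\cdot\mathbf S_y ,$$

and $\beta=1/T$. Counting each pair twice would only rescale $T$. We write $\alpha=\sigma-D\in(0,D)$ and consider two couplings:

- the *shortest-distance* coupling of Ref. [4], $J_L(x)=|x|^{-\sigma}$ for $x\in(-L/2,L/2]^D$;
- the *periodized* coupling, $J_L(x)=\sum_{j\in\mathbb Z^D}|x+Lj|^{-\sigma}$.

The measured quantity is the zero-field magnetization per site,

$$M_L=\Big\langle\Big|\frac1N\sum_x\mathbf S_x\Big|\Big\rangle .$$

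Both couplings have the same bulk free energy. Let $m(B)$ be the bulk magnetization in a field $B>0$, and let $m=m(0^+)$. The ordered phase is the set of temperatures with $m>0$. We say that the system has EnLRO if $M_L<m$ for all large $L$, and ReLRO if $M_L>m$ for all large $L$.

The amplitudes involve the unit cell $Q=[-\frac12,\frac12]^D$ through

$$\tau=\int_{Q^c}\frac{du}{|u|^{\sigma}},\qquad \gamma=\int_{\mathbb R^D}\frac{1-\cos2\pi u_1}{|u|^{\sigma}}du=\frac{\pi^{\alpha+D/2}|\Gamma(-\alpha/2)|}{\Gamma(\sigma/2)},$$

$$E(j)=\int_Q\frac{1-\cos2\pi j\cdot u}{|u|^{\sigma}}du=\gamma|j|^\alpha(1-q_j),\qquad j\in\mathbb Z^D\setminus\{0\}.$$

Thus $q_j\in(0,1)$ is the fraction of the energy of spin wave $j$ that the truncation removes. Let $\mathcal Z_D(s)$ be the analytic continuation of $\sum_{j\ne0}|j|^{-s}$:

$$\mathcal Z_1(s)=2\zeta(s),\qquad \mathcal Z_2(s)=4\zeta(s/2)\mathcal L(s/2),\qquad \mathcal L(s)=\sum_{k\ge0}\frac{(-1)^k}{(2k+1)^{s}}.$$

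For $3D/2<\sigma<2D$ we define

$$A(\sigma)=\mathcal Z_D(\alpha)+\sum_{j\ne0}|j|^{-\alpha}\frac{q_j}{1-q_j}.\tag{1}$$

Finally, $\Sigma_1=2$ and $\Sigma_2=2\pi$.

## III. Results

### A. Long-range XY and Heisenberg models: size dependence of the magnetization

**Theorem 1.** *Let $D\in\{1,2\}$ and $n\in\{2,3\}$, and take the shortest-distance coupling. At every $T>0$ with $m>0$, the following hold as $L\to\infty$.*

*(a) For $D<\sigma<3D/2$, the susceptibility $\chi_\parallel=\lim_{B\downarrow0}[m(B)-m]/B$ exists in $(0,\infty)$, and*
$$M_L-m\sim-\tau\,m\,\chi_\parallel\,L^{-(\sigma-D)}.$$

*(b) For $\sigma=3D/2$,*
$$M_L-m\sim-\frac{(n-1)T}{2m}\,\frac{\tau\Sigma_D}{\gamma^2}\,L^{-D/2}\ln L.$$

*(c) For $3D/2<\sigma<2D$,*
$$M_L-m=-\frac{(n-1)T}{2m\gamma}\,\big[A(\sigma)+o(1)\big]\,L^{-(2D-\sigma)}.$$

In (c), the temperature and the spin dimension enter only through the positive factor $(n-1)T/m$.

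### B. EnLRO-ReLRO crossover in one and two dimensions

**Theorem 2.** *On $(3D/2,2D)$, the function $A$ is continuous and decreases strictly from $+\infty$ to $-\infty$. Its unique zero $\sigma_c$ satisfies*
$$1.62<\sigma_c<1.63\quad(D=1),\qquad 3.10<\sigma_c<3.25\quad(D=2).$$

Together, the two theorems give the phase diagram. **At every temperature in the ordered phase, both models have EnLRO for $\sigma<\sigma_c$ and ReLRO for $\sigma>\sigma_c$.** They also show that, for all large $L$, $M_{2L}>M_L$ in the first regime and $M_{2L}<M_L$ in the second. The agreement between the two models conjectured in Ref. [4] is therefore exact, and the boundary is a line of constant $\sigma$.

### C. Periodized coupling

**Theorem 3.** *Take the periodized coupling, with $D$ and $n$ as above. For every $\sigma\in(D,2D)$ and every $T>0$ with $m>0$,*
$$M_L-m\sim\frac{(n-1)T}{2m\gamma}\,|\mathcal Z_D(\alpha)|\,L^{-(2D-\sigma)}.$$

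This is the long-range counterpart of the formula that effective theory predicts for short-range magnets [6]. With this coupling, the whole ordered phase has ReLRO.

## IV. Discussion

### A. Origin of the two regimes

A finite torus lacks the longest spin waves. Their absence raises the magnetization and gives the negative term $\mathcal Z_D(\alpha)$ in Eq. (1).

The shortest-distance rule also deletes bonds of total strength $\tau L^{-\alpha}$ per spin, which lowers the magnetization. For $\sigma<3D/2$, this acts as a missing field $\tau mL^{-\alpha}$ on a system of finite susceptibility, and it dominates. For $\sigma>3D/2$, the response is carried by spin waves with wavelengths of order $L$, and it gives the positive series in Eq. (1). The two effects then have the same power of $L$, so their amplitudes decide the sign.

The temperature drops out because the long-wavelength stiffness is the bare coupling multiplied by $m^2$. Short-distance fluctuations, including defects, affect the leading term in Theorem 1(c) only through $m$.

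### B. Comparison with simulations

The value $1.575$ and the drift with temperature reported in Ref. [4] cannot persist as $L\to\infty$. A slow approach to the limit is to be expected. The missing field should leave a temperature-dependent term of order $L^{-\alpha}$ also for $\sigma>3D/2$. Its relative size is $L^{3D-2\sigma}$, which is still about $0.2$ for $D=1$, $\sigma=1.6$ and $L=3600$. This is an interpretation of the data; we do not prove a second-order expansion.

Theorems 1 and 3 describe the same bulk system, and only one of them shows a crossover. The sign change is therefore a property of the finite-volume coupling and does not signal a bulk transition.

## V. Conclusion

We have determined the leading size correction to the magnetization of the long-range XY and Heisenberg models at all temperatures in the ordered phase. The EnLRO-ReLRO crossover lies at the zero of Eq. (1), is common to both models, and is absent for periodized coupling. The sign of the correction exactly at $\sigma=\sigma_c$ requires the next order and remains open.

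## References

[1] H. Kunz and C.-E. Pfister, Commun. Math. Phys. **46**, 245 (1976).
[2] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
[3] C. Chen *et al.*, Nature **616**, 691 (2023).
[4] J. Ding, J. Su, H.-K. Tang and W. C. Yu, arXiv:2507.10018.
[5] M. E. Fisher and V. Privman, Phys. Rev. B **32**, 447 (1985).
[6] P. Hasenfratz and H. Leutwyler, Nucl. Phys. B **343**, 241 (1990).
[7] T. Xiao *et al.*, arXiv:2404.08498; D. Yao *et al.*, Phys. Rev. B **112**, 144429 (2025).
[8] *Finite-Temperature Phase Transition and Logarithmic Quasi-Long-Range Order in the Two-dimensional Long-range Heisenberg Model*, arXiv:2512.01956.
[9] S. A. Cannas, C. M. Lapilli and D. A. Stariolo, arXiv:cond-mat/0307163.
[10] P. M. Bleher and P. Major, Commun. Math. Phys. **95**, 487 (1984); **125**, 43 (1989).
[11] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).
[12] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987).
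[13] F. Dunlop, Commun. Math. Phys. **69**, 81 (1979).
[14] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981).
[15] J. Fröhlich and P.-F. Rodriguez, J. Math. Phys. **53**, 095218 (2012), Theorem 4 and Proposition 6.
[16] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).
[17] H. Kunz, C.-E. Pfister and P.-A. Vuillermot, J. Phys. A **9**, 1673 (1976).
[18] B. Ya. Levin, *Lectures on Entire Functions* (AMS, 1996), Lecture 17.
[19] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).
[20] D. Brydges, J. Fröhlich and E. Seiler, Ann. Phys. **121**, 227 (1979).

## Appendix A: Response to an external field

We absorb $\beta$ into the parameters and use the weight

$$\exp\Big(\frac12\sum_{x,y}K_{xy}\mathbf S_x\cdot\mathbf S_y+\sum_x\mathbf h_x\cdot\mathbf S_x\Big),$$

with symmetric $K_{xy}\ge0$ for $x\ne y$. Diagonal entries only multiply the partition function $Z$ by a constant. The first two spin components are $c_x$ and $s_x$, and all fields lie in their plane. For $\mathbf h_x=h_x\mathbf e_1$, set

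$$\mu_x=\langle c_x\rangle,\qquad G_\parallel(x,y)=\langle c_x;c_y\rangle,\qquad G_\perp(x,y)=\langle s_xs_y\rangle,$$

where the semicolon denotes a covariance. On a torus in a uniform field $h$, we write $\mu$ and $\chi=\partial_h\mu=\sum_yG_\parallel(0,y)$.

We use two published results, both valid for $n=2,3$.

- **Lee-Yang theorem** [13–15]. $Z\ne0$ on the convex domain $\mathcal D=\{\operatorname{Re}h_x^1>|h_x^2|\text{ for all }x\}$.
- **Correlation inequalities** [16,17]. For real $h_x\ge0$,
$$G_\parallel\ge0,\qquad G_\perp\ge0,\qquad\langle s_xs_y;c_z\rangle\le0.\tag{A1}$$

Below, $\Omega$ denotes a compact subset of the open right half-plane.

**Lemma 1.** *There is $C=C(\Omega)$ with the following property. If $\kappa>0$, $h\in\kappa\Omega$, and the complex fields satisfy $|\mathbf h_y-h\mathbf e_1|\le\kappa/C$ for all $y$, then $|\langle c_x\rangle|,|\langle s_x\rangle|\le C$. In the uniform field $h$, for each $i\ge0$,*
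$$\sum_y\big(|\partial_h^iG_\parallel(x,y)|+|\partial_h^iG_\perp(x,y)|\big)\le C_i\kappa^{-i-1}.\tag{A2}$$

*Proof.* As a function of $z=h_x^1$ alone, $Z$ is the Laplace transform of a complex measure on $[-1,1]$. Hence [18]
$$Z=\text{const}\cdot z^pe^{bz}\lim_{R\to\infty}\prod_{0<|z_j|<R}(1-z/z_j),\qquad b\in[-1,1].$$
In $\mathcal D$, all zeros lie to the left of $z$. Taking the logarithmic derivative gives $\operatorname{Re}\langle c_x\rangle\ge-1$.

At the real field $\kappa\mathbf e_1$ we have $|\langle c_x\rangle|\le1$. The segment from this point to the given fields has length $O(\kappa)$ and stays at distance of order $\kappa$ from $\partial\mathcal D$, in the supremum norm. The Borel-Carathéodory inequality along the segment bounds $\langle c_x\rangle$.

The same argument applies with the axis $\mathbf e_1$ rotated by a small angle, which bounds $\langle s_x\rangle$. Cauchy's estimate, with arbitrary phases in the perturbation of each $\mathbf h_y$, gives (A2). ∎

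By these bounds and Vitali's theorem, convergence on a real interval of $h/\kappa$ will imply locally uniform convergence with all derivatives. We also need a quantitative version. Suppose that $f$ is holomorphic in the unit disc, $|f|\le1$, and $|f|\le\varepsilon$ on the real diameter. The two-constants theorem and Cauchy's estimate give

$$|f'(0)|\le C_p\,\varepsilon^p\qquad\text{for every }p<1.\tag{A3}$$

Now take real $h_x\ge0$, and let $\mathcal T_f=\sum_xf_x(c_x\partial_{s_x}-s_x\partial_{c_x})$. Integration by parts gives

$$\langle\mathcal T_fF\rangle=\Big\langle F\Big(\sum_xf_xh_xs_x+\mathcal J_f\Big)\Big\rangle,\qquad \mathcal J_f=\sum_{x,y}K_{xy}(f_x-f_y)s_xc_y.\tag{A4}$$

With $f=1$ and $F=s_x$, this reads

$$\mu_x=\sum_yh_yG_\perp(x,y).\tag{A5}$$

Put $\mathcal E_K(f)=\frac12\sum_{x,y}K_{xy}|f_x-f_y|^2$. For real $f$ we have $\mathcal T_f\mathcal J_f\le\mathcal E_K(f)$. Apply (A4) to $F=\sum_xf_xh_xs_x$ and to $F=\mathcal J_f$, drop $\langle\mathcal J_f^2\rangle$, and use (A5). This gives a Bogoliubov-type bound [19]:

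$$\frac12\sum_{x,y}h_xh_yG_\perp(x,y)(f_x-f_y)^2\le\mathcal E_K(f).\tag{A6}$$

If $\mathcal J'_f$ is built from a part $0\le K'\le K$ of the coupling, then

$$\langle|\mathcal J_f'|^2\rangle\le\mathcal E_{K'}(f).\tag{A7}$$

To see this for real $f$, shift the planar angle difference in the $K'$ part of each bond by $t(f_x-f_y)$. Condition on the third components, if any, and expand in Fourier modes. Each surviving term is a nonnegative number times a phase, so $Z(t)\le Z(0)$, which is the diamagnetic inequality [20]. The second derivative at $t=0$ gives (A7). For complex $f$, add the bounds for the real and imaginary parts.

**Lemma 2.** *On a torus, let $0\le K(x)\le C|x|^{-\sigma}$ and $h\asymp\ell^{-\alpha}$, and let $k$ be an allowed wave vector with $|k|\le C/\ell$. Put $\epsilon_K(k)=\sum_xK(x)(1-\cos k\cdot x)$ and $\hat G_\perp(k)=\sum_xG_\perp(0,x)e^{-ik\cdot x}$. Then, uniformly in $L,K,h,k$,*
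$$[h+\mu\,\epsilon_K(k)]\,\hat G_\perp(k)-\mu\to0\qquad(\ell\to\infty).$$

*Proof.* Use (A4) with $f_x=e^{ik\cdot x}$ and $F=\sum_z\bar f_zs_z$:
$$\mu=h\hat G_\perp(k)+N^{-1}\langle F\mathcal J_f\rangle .$$
Split $K=K'+K''$ into bonds shorter and longer than $\delta\ell$. Then $\epsilon_{K'}(k)\le C\delta^{2-\alpha}\ell^{-\alpha}$, while (A5) gives $\hat G_\perp\le1/h$. By (A7) and the Schwarz inequality, the short bonds contribute $O(\delta^{1-\alpha/2})$. The term $\mu\epsilon_{K'}\hat G_\perp$ obeys the same bound.

For the long bonds, write $\langle s_zs_xc_y\rangle=\mu G_\perp(z,x)+\langle s_zs_x;c_y\rangle$. The first term contributes $\mu\epsilon_{K''}\hat G_\perp$. By (A1) and (A5),
$$\sum_{y,z}|\langle s_zs_x;c_y\rangle|=-\partial_h(\mu/h)\le h^{-2}.$$
The second term therefore contributes $O((\delta\ell)^{-\sigma}h^{-2})=O(\delta^{-\sigma}\ell^{\alpha-D})$. Let $\ell\to\infty$ and then $\delta\to0$. ∎

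## Appendix B: Increasing the range of the coupling

### 1. Flow equation

Let $K_t$ be a differentiable family of even couplings on a torus, and let $\kappa_t$ satisfy $\dot\kappa_t=-\sum_x\dot K_t(x)$. In a uniform field,

$$\partial_t\frac{\ln Z}{N}=-\frac12\dot\kappa_t\mu^2+\mathcal N_t,\qquad\mathcal N_t=\frac12\sum_x\dot K_t(x)\,[G_\parallel+(n-1)G_\perp](0,x).$$

Differentiate in $h$ and evaluate along a line $h_t=z\kappa_t+d$, with $z$ and $d$ constant. The function $F(t)=\mu_t(h_t)-z$ then obeys the exact equation

$$\dot F=-\dot\kappa_t\,\chi_t(h_t)\,F+\partial_h\mathcal N_t(h_t).\tag{B1}$$

Lemma 1 gives, for $h\in\kappa\Omega$,

$$|\partial_h^i\mathcal N_t|\le C\max_x|\dot K_t(x)|\,\kappa^{-i-1}.\tag{B2}$$

Choose a smooth radial function $\omega\ge0$, supported in the unit ball, with $\int_0^\infty t^{-\sigma-1}\omega(\mathbf e/t)\,dt=1$ for a unit vector $\mathbf e$. For $\ell\ge1$, define

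$$K_\ell(x)=\beta\int_1^\ell t^{-\sigma-1}\omega(x/t)\,dt,\qquad\kappa_\ell=\sum_{x\in\mathbb Z^D}(K_\infty-K_\ell)(x).$$

Then $K_1=0$, $K_\ell$ has range $\ell$, and $K_\infty(x)=\beta|x|^{-\sigma}$ for $x\ne0$. Moreover,

$$\kappa_\ell\asymp\ell^{-\alpha},\qquad0\le-\dot\kappa_\ell\le C\ell^{-\alpha-1},\qquad|\dot K_\ell|\le C\ell^{-\sigma-1}.$$

### 2. Comparison of two tori

**Lemma 3.** *Let $\ell\le L/16$, $L'\ge L$, $h>0$ and $\theta<2$, and put $\varepsilon=\ell^{2-\alpha}/(hL^2)$. For the coupling $K_\ell$, each of*
$$\mu,\qquad h\chi,\qquad\ell^{\sigma+1}h\,\mathcal N_\ell,\qquad\ell^{\sigma+1}h^2\,\partial_h\mathcal N_\ell$$
*differs between the tori of sides $L$ and $L'$ by at most $C_\theta\,\varepsilon^{\theta/2}$.*

*Proof.* By Lemma 1 we may assume $\varepsilon\le1$. Allow nonuniform real fields $h_y\ge h/4$. Pin the spins outside $\Lambda_0=[-L/4,L/4]^D$ to $\mathbf e_1$ by sending their fields to infinity. The pinned system, marked by a superscript $0$, is the same for both tori. It has the extra fields $b_y=\sum_{z\notin\Lambda_0}K_\ell(y-z)$.

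Subtracting the identities (A5) for the pinned and unpinned systems gives
$$(\mu_x^0-\mu_x)+\sum_yh_y\,[G_\perp-G^0_\perp](x,y)=\sum_yb_yG_\perp^0(x,y)=:p_x .$$
By (A1), every term on the left is nonnegative, and $p_x$ is largest when all $h_y=h/4$.

Apply (A6) to the pinned system at these smallest fields. Take $f=1$ on $[-L/8,L/8]^D$ and $f=0$ wherever $b_y>0$, with Lipschitz constant $C/L$. This gives
$$\frac h4\sum_{x\in[-L/8,L/8]^D}p_x\le CL^{D-2}\ell^{2-\alpha}.$$
Hence one site $x$ in this box has $p_x\le C\varepsilon$ for all the allowed fields.

At that site, both $\mu_x$ and $h\sum_y\omega((y-x)/\ell)G_\perp(x,y)$ differ between the tori by at most $C\varepsilon$. The analogous sum with $G_\parallel$ is the derivative at $t=0$ of $\mu_x$ in the fields $h[1+t\omega((y-x)/\ell)]$. Lemma 1 and (A3) bound its difference by $C\varepsilon^p$ for any $p<1$.

These bounds hold for all uniform fields near $h$, where both tori are translation invariant. A further use of (A3), now in $h$, completes the proof. ∎

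### 3. The infinite lattice

By Lemma 3, $\mu_\ell$ and $\mathcal N_\ell$ have limits as $L\to\infty$, and (B1) and (B2) pass to the limit. From now on these symbols denote the limits, and a superscript $L$ denotes the torus.

The free energies per site for $K_\ell$ and $K_\infty$ differ by at most $\kappa_\ell/2$. Hence $\mu_\ell(h)\to\mu_\infty(h)=m(Th)$ locally uniformly for $h>0$. We set $\mu_\infty(0)=m$.

With Fourier transforms taken against $e^{-2\pi i\xi\cdot u}$, define

$$\phi_r(u)=\int_r^\infty t^{-\sigma-1}\omega(u/t)\,dt,\qquad\Delta_r(\xi)=\gamma|\xi|^\alpha+\hat\phi_r(\xi),\qquad g(\xi)=\frac1{\gamma|\xi|^\alpha}-\frac1{\Delta_1(\xi)}.$$

Equivalently,
$$\Delta_r(\xi)=\int\phi_r+\int\big(|u|^{-\sigma}-\phi_r(u)\big)(1-\cos2\pi\xi\cdot u)\,du .$$
Thus $\Delta_r$ is smooth and comparable to $r^{-\alpha}+|\xi|^\alpha$. It satisfies

$$\Delta_r(\xi)=r^{-\alpha}\Delta_1(r\xi),\qquad\partial_r\Delta_r(\xi)=-r^{-\alpha-1}\hat\omega(r\xi).\tag{B3}$$

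The function $g$ and its derivatives decay rapidly at infinity. Finally, put

$$X_\ell=1+\int_1^\ell t^{2\alpha-D-1}dt,\qquad Y_\ell=\chi_\ell(m\kappa_\ell),\qquad\Theta=\frac{(n-1)T}{2m}.$$

**Lemma 4.** *Assume $m>0$.*

*(a) For $h\in\kappa_\ell\Omega$ and $i=0,1,2$, we have $|\partial_h^i(\mu_\ell-m)|\le C\ell^{(i-1)\alpha}X_\ell$.*

*(b) As $\ell\to\infty$, $\mu_\ell(m\kappa_\ell)-m=\Theta\,\ell^{\alpha-D}\big[\int g+o(1)\big]$.*

*(c) If $\alpha<D/2$, then $\chi_\parallel$ exists in $(0,\infty)$ and $Y_\ell\to T\chi_\parallel$. If $\alpha=D/2$, then $Y_\ell\sim\dfrac{\Theta T\Sigma_D}{m\gamma^2}\ln\ell$.*

*Proof of (a).* Take $d>0$ and $z=\mu_\infty(d)\ge m$ in (B1). Then $F(\infty)=0$, the coefficient of $F$ is nonnegative, and $|\partial_h\mathcal N_t|\le Ct^{\alpha-D-1}$. Integrating backwards gives

$$\big|\mu_\ell\big(\mu_\infty(d)\kappa_\ell+d\big)-\mu_\infty(d)\big|\le C\ell^{\alpha-D}.\tag{B4}$$

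By continuity this holds also for $d=0$. So $F_0(\ell)=\mu_\ell(m\kappa_\ell)-m$ is $O(\ell^{\alpha-D})$.

For $v>m$, choose $d$ with $\mu_\infty(d)\kappa_\ell+d=v\kappa_\ell$. Since $d\to0$ as $\ell\to\infty$, (B4) gives $\mu_\ell(v\kappa_\ell)\to m$. By Vitali's theorem, $\kappa_\ell\chi_\ell\to0$ uniformly on $\kappa_\ell\Omega$.

We may take $\Omega$ convex and containing $m$. For $v\in\Omega$ and $d=(v-m)\kappa_\ell$, the line $h_t=m\kappa_t+d$ lies in $\kappa_t\Omega$ for $t\le\ell$. By (B1), $U(t)=\mu_t(h_t)-\mu_t(m\kappa_t)$ satisfies
$$\dot U=|\dot\kappa_t|\chi_t(h_t)U+|\dot\kappa_t|F_0\,[\chi_t(h_t)-\chi_t(m\kappa_t)]+\partial_h\mathcal N_t(h_t)-\partial_h\mathcal N_t(m\kappa_t).$$
By (A2) and (B2), the terms without $U$ are $O(|d|t^{2\alpha-D-1})$, and $|U(1)|\le C|d|$.

The coefficient of $U$ is $o(1/t)$, so Gronwall's inequality gives $|U(\ell)|\le C_\delta|d|X_\ell\ell^\delta$ for every $\delta>0$. Hence $\mu_\ell-m=O(\ell^{-\eta})$ on every $\kappa_\ell\Omega$, for some $\eta>0$. By Cauchy's estimate, the coefficient of $U$ is then $O(t^{-1-\eta})$. A second use of Gronwall's inequality gives $|U(\ell)|\le C|d|X_\ell$. This proves the case $i=0$, and Cauchy's estimate gives the others.

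*Proof of (b).* Riemann summation gives $\ell^\alpha[\kappa_\ell+\epsilon_{K_\ell}(2\pi\xi/\ell)]\to\beta\Delta_1(\xi)$. By (A1) and (a), the contribution of $G_\parallel$ to $\mathcal N_\ell$ is $O(\ell^{-\sigma-1}\chi_\ell)=o(\ell^{-D-1})$.

For the contribution of $G_\perp$, expand $\omega(x/\ell)$ in a Fourier series on a large torus. Lemma 2, the bound $|\hat G_\perp|\le1/h$ and dominated convergence give, for real $v$ near $0$,
$$\ell^{D+1}\mathcal N_\ell(m\kappa_\ell+m\beta v\ell^{-\alpha})\to\frac{n-1}2\int\frac{\hat\omega(\xi)}{\Delta_1(\xi)+v}\,d\xi .$$
We may differentiate in $v$. With $I_p=\int\hat\omega/\Delta_1^p$, we obtain at $h=m\kappa_\ell$

$$\partial_h\mathcal N_\ell=-\Theta\ell^{\alpha-D-1}[I_2+o(1)],\qquad\partial_h^2\mathcal N_\ell=\frac{2\Theta T}m\ell^{2\alpha-D-1}[I_3+o(1)].\tag{B5}$$

Integrate (B1) for $F_0$ from $\ell$ to infinity. The integrating factor tends to $1$ by (a). By (B3),
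$$\int g=\int_1^\infty dt\int\partial_t\Delta_t^{-1}\,d\xi=\frac{I_2}{D-\alpha},$$
and (b) follows.

*Proof of (c).* Differentiating (B1) in $d$ gives
$$\dot Y=|\dot\kappa_t|\,(Y^2+F_0\,\partial_h\chi_t)+\partial_h^2\mathcal N_t .$$
For $\alpha\le D/2$, the first term is integrable by (a). If $\alpha=D/2$, (B3) gives
$$\gamma^{-2}=\int_0^\infty\partial_t\Delta_t(\mathbf e)^{-2}\,dt=2I_3/\Sigma_D ,$$
and (B5) proves the claim.

If $\alpha<D/2$, the last term is integrable as well, so $Y_\ell$ has a limit $Y_\infty$. It is positive because $Y_\ell\ge G_\parallel(0,0)$, and the conditional density of a single spin is bounded below uniformly in $\ell$.

To identify the limit, fix a small $\delta$ and choose $\ell$ with $\kappa_\ell=d/\delta$. Use (B4) at $d$ and at $0$, together with (a). As $d\downarrow0$,
$$\mu_\infty(d)-m=d\,[Y_\infty+O(\delta)+o(1)].$$
Thus $Y_\infty=T\chi_\parallel$. ∎

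## Appendix C: Proof of Theorems 1 and 3

Fix $\theta$ with $\max(\alpha,D-\alpha)<\theta<2$, and fix a small $r>0$. Constants in $O(\cdot)$ are independent of $r$, while $o(1)$ refers to $L\to\infty$ at fixed $r$.

For the shortest-distance coupling, let
$$\tau_L=\beta\sum_{x\notin(-L/2,L/2]^D}|x|^{-\sigma}\sim\beta\tau L^{-\alpha}.$$
For the periodized coupling, replace $\tau_L$ and $\tau$ by $0$, and $E(j)$ by $\gamma|j|^\alpha$, throughout this appendix.

### 1. Ranges up to $rL$

Let $d+m\tau_L\in[0,L^{-\alpha}]$ and $h_t=m\kappa_t+d$. For small $r$, we have $h_t/\kappa_t\in[m/2,2m]$ for $1\le t\le rL$. The difference $W(t)=\mu_t^L(h_t)-\mu_t(h_t)$ vanishes at $t=1$ and obeys

$$\dot W=|\dot\kappa_t|\big[\chi_t^LW+(\chi_t^L-\chi_t)(\mu_t-m)\big]+\partial_h(\mathcal N_t^L-\mathcal N_t).$$

Here Lemma 3 applies with $\varepsilon\asymp(t/L)^2$. Together with Lemma 4, it shows that the coefficient of $W$ has a bounded integral. It also bounds the other terms by $C(t/L)^\theta(t^{\alpha-D-1}+|d|X_t/t)$. Therefore

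$$|W(rL)|\le C\big(r^{\theta+\alpha-D}L^{\alpha-D}+r^\theta|d|X_{rL}\big).$$

Expanding $\mu_{rL}$ about $m\kappa_{rL}$ with Lemma 4 yields

$$\mu^L_{rL}(m\kappa_{rL}+d)-m=\Theta L^{\alpha-D}\Big[r^{\alpha-D}\!\int g+O(r^{\theta+\alpha-D})+o(1)\Big]+d\,\big[Y_{rL}+O(r^\alpha X_{rL})\big].\tag{C1}$$

### 2. Ranges comparable to $L$

Put $\lambda=\beta L^{-\alpha}$. On $Q$, let $w=\phi_r-1$ for the shortest-distance coupling, and $w=\sum_j\phi_r(\cdot+j)-1$ for the periodized one. For $0\le t\le1$, define

$$K^t(x)=K_{rL}(x)+t\beta L^{-\sigma}w(x/L),\qquad\kappa^t=(1-t)(\kappa_{rL}-\tau_L)+t\lambda .$$

Off the diagonal, $K^1=\beta J_L-\lambda/N\ge0$, so every $K^t$ is ferromagnetic. Also $\dot\kappa^t=-\sum_x\dot K^t(x)$ and $\kappa^t\asymp L^{-\alpha}$.

Apply (B1) along $h=m\kappa^t+d'$, with $0\le d'\le L^{-\alpha}$. At fixed $r$, Lemma 1 shows that the coefficient of $F$ is bounded and that the source is at most a constant times $L^{\alpha-D}$. The initial value tends to zero by (C1). Vitali's theorem, applied along any sequence of values of $t$, now gives

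$$\mu^t(v\lambda)\to m\quad\text{locally uniformly in }\operatorname{Re}v>0,\text{ uniformly in }t.\tag{C2}$$

In particular $\chi^t=o(L^\alpha)$, so the integrating factor in (B1) tends to $1$.

For each $j\in\mathbb Z^D$,
$$L^\alpha[\kappa^t+\epsilon_{K^t}(2\pi j/L)]\to\beta\Delta^t(j),\qquad\Delta^t=(1-t)\Delta^0+t\Delta^1,$$
where
$$\Delta^0(j)=\Delta_r(j)-\tau,\qquad\Delta^1(0)=1,\qquad\Delta^1(j)=E(j)\quad(j\ne0).$$

The Fourier coefficients of $w$ are $\hat w=\Delta^0-\Delta^1$. Since $w$ is smooth on $Q$ and even in each coordinate, they are bounded by a constant times $\prod_i(1+j_i^2)^{-1}$. The argument for (B5) thus gives

$$\partial_h\mathcal N^t(m\kappa^t)=-\Theta L^{\alpha-D}\Big[\sum_j\frac{\hat w(j)}{\Delta^t(j)^2}+o(1)\Big].$$

Integrating (B1) with $d'=0$, we find that $F_*=\mu^{1}(m\lambda)-m$ satisfies

$$F_*=[1+o(1)]\big[\mu_{rL}^L(m\kappa_{rL}-m\tau_L)-m\big]-\Theta L^{\alpha-D}\Big[\sum_j\Big(\frac1{\Delta^1(j)}-\frac1{\Delta^0(j)}\Big)+o(1)\Big].\tag{C3}$$

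### 3. The uniform mode

The remaining coupling $\lambda/N$ is the same for all pairs, and a Gaussian integral removes it. The zero-field system is then a mixture of $K^1$ systems in uniform fields of random direction and strength $\lambda v$. Write $\nu(v)=\mu^1(\lambda v)$ and $V=\lambda N=\beta L^{D-\alpha}$. The density of $v>0$ is proportional to

$$v^{n-1}\exp\Big\{V\Big[\int_0^v\nu(v')\,dv'-\frac{v^2}2\Big]\Big\}.$$

Denote its expectation by $\mathbb E$. By (C2) and $0\le\nu\le1$, the bracket converges locally uniformly to $mv-v^2/2$ and is at most $v-v^2/2$. The complement of any neighborhood of $m$ therefore has weight exponentially small in $V$, even with a factor $v^{-1}$ or $v^2$.

Integration by parts gives
$$\mathbb E[v-\nu]=O(1/V),\qquad\mathbb E[(v-m)(v-\nu)]=O(1/V).$$
Near $m$ we have $\nu',\nu''=o(1)$, and $\nu(m)=m+F_*$. The second identity then gives $\mathbb E(v-m)^2=O(F_*^2+1/V)$. Taylor's formula and the first identity give

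$$\mathbb E\nu-m=[1+o(1)]F_*+o(1/V).$$

It remains to pass from $\nu$ to the modulus of $\mathbf M=N^{-1}\sum_x\mathbf S_x$. Given $|\mathbf M|$, the direction of $\mathbf M$ has a von Mises-Fisher distribution, so
$$\nu(v)=\big\langle|\mathbf M|\,\mathcal R(vV|\mathbf M|)\big\rangle,$$
where $\mathcal R$ is the ratio of the modified Bessel functions of orders $n/2$ and $n/2-1$. The function $y[1-\mathcal R(y)]$ is bounded and tends to $(n-1)/2$ as $y\to\infty$.

The first component of $\mathbf M$ has mean $\nu\to m$ and variance $\nu'/V\to0$. Hence, uniformly for $v$ near $m$,
$$\langle|\mathbf M|\rangle=\nu(v)+\frac{n-1+o(1)}{2vV}.$$
Averaging over $v$ gives

$$M_L-m=[1+o(1)]F_*+\Theta L^{\alpha-D}[1+o(1)].\tag{C4}$$

### 4. The limit $r\to0$

The last term of (C4) cancels $1/\Delta^1(0)$ in (C3). Together with (C1), this gives

$$M_L-m=-[1+o(1)]\,m\tau_L\big[Y_{rL}+O(r^\alpha X_{rL})\big]-\Theta L^{\alpha-D}\big[A_r+O(r^{\theta+\alpha-D})+o(1)\big],\tag{C5}$$

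where

$$A_r=\sum_{j\ne0}\Big[\frac1{E(j)}-\frac1{\Delta_r(j)-\tau}\Big]-\frac1{\Delta_r(0)-\tau}-r^{\alpha-D}\int g .$$

For the shortest-distance coupling with $\alpha\le D/2$, the first term of (C5) dominates. Lemma 4(c), followed by $r\to0$, proves Theorem 1(a) and (b).

For $\alpha>D/2$, the first term is $O(r^{2\alpha-D}L^{\alpha-D})$, and for the periodized coupling it vanishes. In these cases it remains to find the limit of $A_r$. Write

$$A_r=\sum_{j\ne0}\Big[\frac1{E(j)}-\frac1{\gamma|j|^\alpha}\Big]+\sum_j\Big[\frac1{\Delta_r(j)}-\frac1{\Delta_r(j)-\tau}\Big]+r^\alpha\Big[\sum_{j\ne0}g(rj)-\frac1{\Delta_1(0)}-r^{-D}\!\int g\Big].$$

For the periodized coupling, the first two sums vanish. For the shortest-distance coupling, the first is the series in Eq. (1) divided by $\gamma$, and the second is $O(r^{2\alpha-D})$.

In the last bracket, write $g(\xi)=\varphi(|\xi|)/(\gamma|\xi|^\alpha)+g_1(\xi)$, where $\varphi$ is a smooth cutoff equal to $1$ near zero. Then $g_1$ is a Schwartz function with $g_1(0)=-1/\Delta_1(0)$. By Poisson summation, its contribution tends to zero.

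For the singular part, let $\tilde\varphi$ be the Mellin transform of $\varphi$. Then
$$\sum_{j\ne0}|j|^{-\alpha}\varphi(r|j|)=\frac1{2\pi i}\int_{\operatorname{Re}z=D}\tilde\varphi(z)\,r^{-z}\mathcal Z_D(\alpha+z)\,dz .$$
Shift the contour to the left of zero. The pole at $z=D-\alpha$ gives the subtracted integral, the pole at $z=0$ gives $\mathcal Z_D(\alpha)$, and the remainder tends to zero.

Thus $A_r\to A(\sigma)/\gamma$ for the shortest-distance coupling, and $A_r\to\mathcal Z_D(\alpha)/\gamma$ for the periodized one. Since $\mathcal Z_D(\alpha)<0$ (Appendix D), this proves Theorem 1(c) and Theorem 3. ∎

## Appendix D: Proof of Theorem 2

### 1. Size of $q_j$

Write
$$q_j=a|j|^{-\alpha}(1-\vartheta_j),\qquad a=\frac\tau\gamma,\qquad\vartheta_j=\frac1\tau\int_{Q^c}\frac{\cos2\pi j\cdot u}{|u|^\sigma}\,du .$$

For $D=1$, repeated integration by parts gives

$$a=\frac{2\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi^{1+\alpha}},\qquad0\le(-1)^j\vartheta_j\le\frac{\alpha\sigma}{\pi^2j^2}.\tag{D1}$$

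For $D=2$, apply Green's identity on $Q^c$. The boundary terms containing the normal derivative of the cosine cancel between opposite sides. Each of the other two terms is bounded by
$$\int_{Q^c}\nabla^2|u|^{-\sigma}du=\sigma^2\int_{Q^c}|u|^{-\sigma-2}du\le4\alpha\sigma\tau .$$
Hence

$$a=\frac{2^{2+\alpha}\,\Gamma(1+\alpha/2)}{\pi^{1+\alpha}\,\Gamma(1-\alpha/2)}\int_0^{\pi/4}\cos^\alpha y\,dy,\qquad|\vartheta_j|\le\frac{2\alpha\sigma}{\pi^2|j|^2}.\tag{D2}$$

So the series in Eq. (1) converges locally uniformly for $\alpha>D/2$, and it diverges as $\alpha\downarrow D/2$.

### 2. Monotonicity

Let $\xi_s$ be a Gamma random variable of shape $s$, which increases stochastically with $s$. Then
$$(1-2^{1-s})\zeta(s)=\mathbb E\,(1+e^{-\xi_s})^{-1},\qquad\mathcal L(s)=\mathbb E\,(1+e^{-2\xi_s})^{-1}$$
are positive and increasing. It follows that $\mathcal Z_D$ is negative on $(0,D)$ and decreases strictly to $-\infty$.

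The quantity $q_j/(1-q_j)$ is the ratio of the integrals of $(1-\cos2\pi j\cdot u)|2u|^{-\sigma}$ over $Q^c$ and over $Q$. The numerator decreases with $\sigma$. The denominator clearly increases when $D=1$. For $D=2$, its derivative is
$$\int_Q(1-\cos2\pi j\cdot u)\,|2u|^{-\sigma}\ln\frac1{|2u|}\,du .$$

Only the corners $|u|>1/2$ contribute negatively, and by at most $2(1-\pi/4)/(3e)<0.06$. On the annulus $1/4<|u|<1/2$, the angular mean of the cosine is the Bessel function $J_0(2\pi|j||u|)<1/2$. The annulus therefore contributes at least $\frac\pi4(2\ln2-1)>0.3$.

Every term in Eq. (1) thus decreases with $\sigma$, and $A$ has exactly one zero.

### 3. Location of the zero

The values of $\zeta$ below follow from the Euler-Maclaurin bounds
$$0\le1+2^{-s}\Big(\frac2{s-1}+\frac12+\frac s{24}\Big)-\zeta(s)\le2^{-s}\,\frac{s(s+1)(s+2)}{5760}.$$

**One dimension.** Setting $\vartheta_j=0$ turns $A/2$ into
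$$A_0=\zeta(\alpha)+\sum_{p\ge1}a^p\zeta((p+1)\alpha).$$
By (D1), restoring $\vartheta_j$ raises the odd terms of Eq. (1) and lowers the even ones. We use $\Gamma(1.62)\approx0.89592$ and $\Gamma(1.63)\approx0.89724$.

| $\alpha$ | $a$ | $\zeta(\alpha)$ | $\zeta(2\alpha)$ | $\zeta(3\alpha)$ | $\zeta(4\alpha)$ |
|---|---|---|---|---|---|
| $0.62$ | in $(0.374,0.375)$ | $>-2.083$ | $>4.760$ | $>1.798$ | $>1.349$ |
| $0.63$ | $<0.369$ | $<-2.152$ | $<4.443$ | $<1.763$ | $<1.335$ |

At $\alpha=0.62$, bounding the later zeta values below by $1$ gives $A_0>0.05$. The even terms lower this by at most
$$\frac{0.375\times0.102}{(1-0.245)^2}\cdot\frac{\zeta(3)}8<0.011 .$$

At $\alpha=0.63$, bounding the later zeta values above by $1.335$ gives $A_0<-0.16$. The odd terms raise this by at most
$$\frac{0.369\times0.105}{(1-0.408)^2}\cdot\frac{7\zeta(3)}8<0.12 .$$

Hence $A(1.62)>0>A(1.63)$.

**Two dimensions.** The integral in (D2) lies between $\pi/8+1/4$ and $1/\sqrt2$. We use the monotonicity of $\mathcal L$, together with $\mathcal L(\frac12)>0.667$, $\mathcal L(1)=\pi/4$, $\mathcal L(2)<0.916$ and $\mathcal Z_2(4)<6.03$.

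At $\alpha=1.1$, we have $a>0.22$, $|\vartheta_j|<0.7/|j|^2$, $\zeta(0.55)>-1.68$ and $\zeta(1.1)>10$. Using $q/(1-q)\ge q$,
$$A(3.10)>-1.68\pi+0.22\,(10\pi-0.7\times6.03)>0.6 .$$

At $\alpha=1.25$, we have $a<0.194$ and $|\vartheta_j|<0.824/|j|^2$. So $q_j<0.354$ for $|j|=1$, and $q_j<0.178$ otherwise. The bounds $\zeta(0.625)<-2.117$ and $\zeta(1.25)<4.596$ give $\mathcal Z_2(1.25)<-5.648$ and $\mathcal Z_2(2.5)<16.84$. Therefore
$$A(3.25)<-5.648+4\cdot\frac{0.354}{0.646}+\frac{0.194}{0.822}\,(12.84+0.824\times2.03)<-0.02 .$$

This completes the proof. ∎
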